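\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\List}{\operatorname{List}}

\begin{document}

\title{A Short Proof that $(n-k)$-Test Cover is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An instance of {\sc Test Cover} has $n$ items and $m$ subsets of the items, called tests. The task is to choose as few tests as possible so that no two items lie in exactly the same chosen tests. Crowston, Gutin, Jones, Saurabh and Yeo (2012) proved that deciding whether $n-k$ tests suffice is fixed-parameter tractable in $k$. We obtain the following:

(a) A short and self-contained proof of their theorem. After their greedy first step, one exchange lemma and one recursion replace all the reductions of the original proof. The runtime is $2^{O(k^2)}(n+m)^{O(1)}$.

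(b) A counting argument which brings the runtime of essentially the same algorithm down to $2^{O(k\log k)}(n+m)^{O(1)}$.
\end{abstract}

\section{Introduction}\label{sec:i}

Let $[n]=\{1,\ldots,n\}$ be a nonempty set of {\em items} and let $\cT$ be a collection of $m$ distinct subsets of $[n]$, called {\em tests}. A set {\em separates} two items if it contains one of them and not the other. A {\em test cover} is a subcollection of $\cT$ in which every two distinct items are separated by some test, and {\sc Test Cover} asks for a smallest one. The problem models identification by binary attributes, for instance in diagnosis and in biology \cite{HHR,MS}, and it is NP-hard \cite{GJ}.

By a theorem of Bondy \cite{Bondy}, if a test cover exists at all, then there is one with at most $n-1$ tests. This leads to the following parameterization.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
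$(n-k)$-{\sc Test Cover}\\
\emph{Instance:} A test cover $\cT$ of $[n]$ with $m$ tests, and an integer $k\ge 1$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Can $n-k$ or fewer tests of $\cT$ separate all pairs of items?
\end{minipage}~}
\end{center}

The main theorem of Crowston et al.~\cite{CGJSY} states that this problem is fixed-parameter tractable. Their proof starts with a greedy algorithm, which either solves the instance or partitions the items into $O(k)$ classes, on each of which the tests have a tree structure. It then bounds the depth of the trees by a pigeonhole and coloring argument, bounds their degrees by deleting isomorphic subtrees, and finishes by brute force. Both reductions rely on the equivalence of the problem with an auxiliary one, {\sc $k$-Mini Test Cover}.

Gutin et al.~\cite{GMY} showed that there is no polynomial kernel unless NP $\subseteq$ coNP/poly. Nevertheless, Basavaraju et al.~\cite{BFRS} reduced the number of items to $O(k^7)$ in polynomial time. This gives the only other proof of the theorem that we know of, with runtime $2^{O(k^2)}(n+m)^{O(1)}$. Chakraborty et al.~\cite{CFMT} solved {\sc Test Cover} in time $2^{O(n\log n)}(n+m)^{O(1)}$ by dynamic programming over partitions.

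The proofs in \cite{CGJSY} and \cite{BFRS} both shrink the instance until it is small. We show that no shrinking is needed. Our results are as follows.

(i) In Section~\ref{sec:n-k} we prove the theorem directly. The tree structure lets us divide the tests recursively. At each division, the items fall into $O(k)$ cells, and every cell is indivisible for the tests on one side or for the tests on the other. Consequently, all we need to remember about a partial solution is which pairs of cells it fails to separate. The proof uses no auxiliary problem, no reduction rule and no result from the literature.

(ii) In Section~\ref{sec:fast}, which is not needed for (i), we improve the runtime to $2^{O(k\log k)}(n+m)^{O(1)}$. Such a bound can also be assembled from earlier work, by using the mini test covers of \cite{CGJSY} and running the algorithm of \cite{CFMT} on all sets of at most $3k$ items of the kernel of \cite{BFRS}. Here it takes one more lemma.

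The greedy algorithm and the structure it yields (Lemma~\ref{lem:greedy}) are due to Crowston et al.~\cite{CGJSY}, and we reprove them in full. We differ only in using the side of a test that avoids a fixed item, rather than the smaller side. This is the usual way to make a cross-free family laminar \cite{Schrijver}. Keeping one best partial solution of each type along a decomposition is also standard, for example in algorithms for clique-width and boolean-width \cite{BTV,CMR}. Our contribution is the observation that the greedy step already supplies a suitable decomposition (Lemmas~\ref{lem:exchange} and~\ref{lem:split}).

\medskip
\noindent{\bf Basics on Parameterized Complexity.}
A problem with instances $I$ and parameter $k$ is {\em fixed-parameter tractable} if some algorithm solves it in time $f(k)|I|^{O(1)}$ for a computable function $f$. A {\em kernel} is an equivalent instance, computed in polynomial time, whose size is bounded in terms of $k$. See \cite{DF} for background.

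\section{Complexity of $(n-k)$-{\sc Test Cover}}\label{sec:n-k}

For $\cF\subseteq\cT$, write $x\equiv_{\cF}y$ if no test of $\cF$ separates the items $x$ and $y$. The equivalence classes of $\equiv_{\cF}$ are the {\em classes} of $\cF$. The {\em excess} $\ex(\cF)$ is the number of classes of $\cF$ minus $|\cF|$. A set {\em splits} $P\subseteq[n]$ if it separates some two items of $P$. A family of sets is {\em laminar} if any two of its members are disjoint or one contains the other.

\subsection{Greedy Partition}\label{sec:greedy}

\begin{lemma}\label{lem:greedy}
In polynomial time we can find either a test cover of size at most $n-k$, or a partition $C_1,\ldots,C_l$ of $[n]$ with $l<3k$ and a set $L(T)$ for each $T\in\cT$, such that:
\begin{enumerate}
\item[(a)] two items of the same $C_i$ are separated by $T$ if and only if they are separated by $L(T)$;
\item[(b)] each $L(T)$ lies within a single $C_i$, and the sets $L(T)$ form a laminar family.
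\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\cF=\emptyset$, which has excess $1$. As long as the excess can be increased by adding one or two tests to $\cF$, add them. There are fewer than $n$ rounds, and at the end $|\cF|\le 2(\ex(\cF)-1)$.

Suppose that $\ex(\cF)\ge k$. While some class contains two items, add a test separating them. Each such test creates a new class, so the excess never drops. We finish with a test cover $\cF$ satisfying $n-|\cF|\ge k$.

Now suppose that $\ex(\cF)<k$, and let $C_1,\ldots,C_l$ be the classes of $\cF$. Then $l=|\cF|+\ex(\cF)<3k$. Fix an item $r_i$ in each $C_i$ and put
\[
L(T)=\bigcup_{i=1}^{l}\{x\in C_i:\ T \mbox{ separates } x \mbox{ and } r_i\}.
\]
The set $L(T)\cap C_i$ is either $C_i\cap T$ or $C_i\setminus T$, which gives (a).

If $L(T)$ met two classes, then $T$ would split both, and adding $T$ would increase the excess. So $L(T)$ lies within one class. If $L(S)$ and $L(T)$ intersect and neither contains the other, then they lie in the same class $C_i$. By (a), the tests $S$ and $T$ cut $C_i$ into four nonempty parts: $L(S)\cap L(T)$, $L(S)\setminus L(T)$, $L(T)\setminus L(S)$, and the remainder, which contains $r_i$. Adding these two tests would create three new classes and again increase the excess. This proves (b).
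\qed\end{proof}

From now on we assume the second outcome of Lemma~\ref{lem:greedy}, and we call $L(T)$ the {\em local part} of $T$.

\subsection{Main Result}\label{sec:main}

\begin{definition}
For $\cA\subseteq\cT$, let $X_{\cA}=\bigcup_{T\in\cA}L(T)$. We call $\cA$ a {\em block} if no local part of a test in $\cT\setminus\cA$ splits $X_{\cA}$. The {\em inner cells} of a block $\cA$ are the nonempty sets $C_i\cap X_{\cA}$, and its {\em outer cells} are the nonempty sets $C_i\setminus X_{\cA}$.
\end{definition}

Note that $\cT$ itself is a block. A block $\cA$ has at most $2l$ cells, and they partition $[n]$. By Lemma~\ref{lem:greedy}(a),
\begin{equation}\label{eq:cells}
\begin{array}{l}
\mbox{no test in $\cA$ splits an outer cell, and}\\
\mbox{no test in $\cT\setminus\cA$ splits an inner cell.}
\end{array}
\end{equation}
The {\em profile} of $\cG\subseteq\cT$ with respect to $\cA$ is the set of pairs $(P,Q)$ of cells, possibly with $P=Q$, such that $x\equiv_{\cG}y$ for some distinct items $x\in P$ and $y\in Q$. There are at most $2^{4l^2}$ possible profiles. The next lemma shows that subcollections of $\cA$ with the same profile can be exchanged in any test cover.

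\begin{lemma}\label{lem:exchange}
Let $\cA$ be a block, $\cG\subseteq\cA$ and $\cH\subseteq\cT\setminus\cA$. Then $\cG\cup\cH$ is a test cover if and only if the profiles of $\cG$ and $\cH$ are disjoint.
\end{lemma}

\begin{proof}
If $\cG\cup\cH$ fails to separate two distinct items, then the pair of their cells is in both profiles.

Conversely, let $(P,Q)$ be in both profiles, witnessed by $x_1\equiv_{\cG}y_1$ and $x_2\equiv_{\cH}y_2$. Put $x=x_1$ if $P$ is inner, and $x=x_2$ if $P$ is outer. In both cases (\ref{eq:cells}) gives $x\equiv_{\cG}x_1$ and $x\equiv_{\cH}x_2$. Choose $y\in\{y_1,y_2\}$ by the same rule applied to $Q$. Then
\[
x\equiv_{\cG}x_1\equiv_{\cG}y_1\equiv_{\cG}y
\qquad\mbox{and}\qquad
x\equiv_{\cH}x_2\equiv_{\cH}y_2\equiv_{\cH}y .
\]
Moreover, $x\neq y$: this is clear if $P\neq Q$, and if $P=Q$ then $(x,y)$ is $(x_1,y_1)$ or $(x_2,y_2)$. So $\cG\cup\cH$ is not a test cover.
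\qed\end{proof}

\begin{lemma}\label{lem:split}
Every nonempty block $\cA$ can be partitioned, in polynomial time, into a single test $T$ and two (possibly empty) blocks $\cA_1$ and $\cA_2$.
\end{lemma}

\begin{proof}
Take $T\in\cA$ with $|L(T)|$ maximum. Let $\cA_1$ consist of the other tests $S\in\cA$ with $L(S)\subseteq L(T)$, and let $\cA_2$ consist of the remaining tests of $\cA$. Then $X_{\cA_1}\subseteq L(T)$. By laminarity and the choice of $T$, the set $X_{\cA_2}$ is disjoint from $L(T)$. Hence $L(T)$ splits neither $X_{\cA_1}$ nor $X_{\cA_2}$, the local parts from $\cA_1$ miss $X_{\cA_2}$, and those from $\cA_2$ miss $X_{\cA_1}$. Finally, local parts from $\cT\setminus\cA$ split neither set, since both are subsets of $X_{\cA}$.
\qed\end{proof}

The following algorithm takes a block $\cA$ and returns a list of subcollections of $\cA$.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
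{\bf List($\cA$):}
\begin{enumerate}
\item If $\cA=\emptyset$, return the list whose only entry is $\emptyset$.
\item Find $T,\cA_1,\cA_2$ as in Lemma~\ref{lem:split}. Compute $\List(\cA_1)$ and $\List(\cA_2)$.
\item For all $\cG_1\in\List(\cA_1)$ and $\cG_2\in\List(\cA_2)$, form the {\em candidates} $\cG_1\cup\cG_2$ and $\cG_1\cup\cG_2\cup\{T\}$.
\item Group the candidates by their profiles with respect to $\cA$, and return one smallest candidate from each group.
\end{enumerate}
\end{minipage}~}
\end{center}

\begin{theorem}\label{thm:main}
$(n-k)$-{\sc Test Cover} is fixed-parameter tractable. It can be solved in time $2^{O(k^2)}(n+m)^{O(1)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:greedy}. If it finds a test cover, answer {\sc Yes}. Otherwise compute $\List(\cT)$.

\medskip
\noindent{\bf Claim:} For every block $\cA$ and every minimum test cover $\cS$, there is $\cG\in\List(\cA)$ such that $(\cS\setminus\cA)\cup\cG$ is a minimum test cover.

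\smallskip
\noindent{\em Proof of Claim:} We use induction on $|\cA|$, the case $\cA=\emptyset$ being trivial. Apply the induction hypothesis to $\cA_1$ and $\cS$, and then to $\cA_2$ and the resulting test cover. This gives a minimum test cover $\cS'$ such that $\cS'\setminus\cA=\cS\setminus\cA$ and $\cS'\cap\cA$ is a candidate. Step 4 returns some $\cG$ which has the same profile as $\cS'\cap\cA$ and is no larger. By Lemma~\ref{lem:exchange} with $\cH=\cS\setminus\cA$, the collection $(\cS\setminus\cA)\cup\cG$ is a test cover. Its size is at most $|\cS'|$, which proves the claim.

\medskip
Taking $\cA=\cT$, we see that $\List(\cT)$ contains a minimum test cover. So the answer is {\sc Yes} exactly when this list contains a test cover of size at most $n-k$.

Each test plays the role of $T$ in exactly one call, so there are $2m+1$ calls. Every list has at most $N=2^{4l^2}$ entries. Thus a call forms at most $2N^2$ candidates, and the profile of each is computed in polynomial time. The total time is $N^{O(1)}(n+m)^{O(1)}$, and $l<3k$.
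\qed\end{proof}

\section{Improving the Runtime}\label{sec:fast}

Call a subcollection $\cG$ of a block $\cA$ {\em extendable} if $\cG\cup(\cT\setminus\cA)$ is a test cover. Only extendable candidates can be of use, and they have few profiles.

\begin{lemma}\label{lem:count}
The extendable subcollections of a block $\cA$ have at most $(2l+2)^{6l}$ different profiles.
\end{lemma}

\begin{proof}
Let $X=X_{\cA}$ and let $\cG\subseteq\cA$ be extendable. By (\ref{eq:cells}), $\cG$ separates every two distinct items of the same inner cell. Let $\cB\subseteq\cG$ be inclusion-minimal with this property.

The sets $C_1,\ldots,C_l$ and $L(T)$, $T\in\cB$, form a laminar family. Map each item of $X$ to the smallest member containing it. Two items with the same image lie in exactly the same members. They therefore belong to the same inner cell and are not separated by $\cB$, so they are equal. Hence $|X|\le l+|\cB|$.

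By minimality, each test of $\cB$ separates two items of $X$ that no other test of $\cB$ separates. So if we add the tests of $\cB$ one at a time, each increases the number of classes meeting $X$. It follows that at least $|\cB|\ge|X|-l$ classes of $\cG$ meet $X$.

Let $Z$ consist of $X$ and one item from each outer cell, so that $|Z|\le|X|+l$. The restriction of $\equiv_{\cG}$ to $Z$ has at least $|Z|-2l$ classes. Thus at most $2l$ of them have more than one item, and these contain at most $4l$ items in total. For each such class, write down the names of the cells of its items, followed by a comma. We obtain a word of length at most $6l$ over an alphabet of at most $2l+1$ letters. There are at most $(2l+2)^{6l}$ such words.

The word determines the profile of $\cG$. Indeed, $\cG$ splits no outer cell, so a pair $(P,Q)$ with $P\ne Q$ is in the profile exactly when $P$ and $Q$ are both listed for one class. A pair $(P,P)$ is in the profile exactly when $P$ is outer and $|P|\ge2$, which does not depend on $\cG$.
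\qed\end{proof}

\begin{theorem}\label{thm:fast}
$(n-k)$-{\sc Test Cover} can be solved in time $2^{O(k\log k)}(n+m)^{O(1)}$.
\end{theorem}

\begin{proof}
Before Step 4, discard all candidates that are not extendable. The proof of Theorem~\ref{thm:main} remains valid, because the candidate $\cS'\cap\cA$ used there is extendable. By Lemma~\ref{lem:count}, we may now take $N=(2l+2)^{6l}$.
\qed\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that the greedy step of \cite{CGJSY}, followed by a simple recursion, solves $(n-k)$-{\sc Test Cover}. Our method does not give the bound on the number of items obtained in \cite{BFRS}. It also leaves open whether the runtime $c^k(n+m)^{O(1)}$ hoped for in \cite{CGJSY} is attainable. Since only $k\le n$ is of interest, such an algorithm would solve {\sc Test Cover} in time $c^n(n+m)^{O(1)}$, improving on \cite{CFMT}.

\end{document}
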